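# How large is the monogamy exponent of entanglement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constant factors, the power to which the entanglement of formation must be raised to become monogamous. Suppose the central party has dimension $d\ge3$ and shares entanglement at least $s$ with any number of partners of arbitrary dimensions. The optimal exponent is then of order $d\log(d\log(e/s))$. In particular no power works for all states of three qutrits, contrary to a published statement. A central qubit behaves differently: the squared concurrence, the geometric measure and the sixth power of the entanglement of formation are monogamous whatever the partners. The upper bounds come from a complementarity between the Bures geometries of two marginals of a pure state. They yield a faithful, dimension-dependent monogamous measure of the kind postulated by Dong, Chen and Zhou.

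## 1. Introduction

A measure $Q$ of entanglement is *monogamous with exponent* $\alpha$ on a state of $AB_1\dots B_n$ if
$$Q(A{:}B_1\dots B_n)^\alpha\ \ge\ \sum_{i=1}^n Q(A{:}B_i)^\alpha .\tag{1}$$
Dong, Chen and Zhou [1] proposed that such relations have a geometrical origin and are governed by a dimension-dependent "genuine" measure. From a simplified model they argued that a high enough power makes any measure monogamous on all states. They also guessed that non-monogamous pure states of many parties occupy a small but nonzero volume.

We examine these proposals for the entanglement of formation $E$. Three lines of earlier work are relevant.

- **Qubits.** The concurrence satisfies (1) with $\alpha=2$ [2,3], and $E$ does with $\alpha=\sqrt2$ [4,5]. The concurrence inequality fails for a central qutrit [6]. For a central qubit, the proofs we know require all partners but one to be qubits.
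- **Dimension-free relations.** Squashed entanglement is monogamous in all dimensions [7], and Lyu recently proved this for the squared negativity on pure tripartite states [8]. Lancien et al. [9] showed that $E$ has no nontrivial dimension-free relation. Their random states force $\alpha\gtrsim\log d$.
- **Fixed dimension.** Lancien et al. also proved
$$E(A{:}BC)\ge E(A{:}B)+\frac{c\,E(A{:}C)^8}{d_Ad_C\log^8\min(d_A,d_C)} .$$
Qiu, Han and Gu [10] give a relation at fixed central dimension for another measure. Gour and Guo [11, Theorem 1], [12] state that a finite power of $E$ is monogamous in each fixed dimension, without estimating it.

This leaves two questions.

- Q1: Which power is needed, and on what does it depend?
- Q2: How rare are the violations when there are many parties?

Logarithms are natural, all spaces are finite-dimensional, and $d=\dim A$. For $0<s\le1$, let $\alpha(d,s)$ be the least $\alpha\ge1$ such that $E$ satisfies (1) for all $n$, all partner dimensions and all states, pure or mixed, with $E(A{:}B_1\dots B_n)\ge s$. Put
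$$\ell=\ell(d,s)=\log\big(d\log(e/s)\big)\ \ge\ \log d .$$

**Theorem 1.** *There are universal constants $c,K>0$ such that for all $d\ge3$ and $0<s\le 1$,*
$$c\,d\,\ell\ \le\ \alpha(d,s)\ \le\ K\,d\,\ell .$$
*Moreover, for every $\alpha>0$ some pure state of three qutrits violates (1) for $E$.*

For a qubit $A$, let the concurrence $\mathcal C$ and the geometric measure $E_G$ be the convex roofs of $2\sqrt{\det\rho_A}$ and $\lambda_{\min}(\rho_A)$. The latter equals one minus the largest squared fidelity with a separable state [13].

**Theorem 2.** *If $A$ is a qubit, then for all states and all partner dimensions, (1) holds for $E_G$ with $\alpha=1$, for $\mathcal C$ with $\alpha=2$, and for $E$ with $\alpha=6$.*

Section 2 derives three principles. Section 3 uses them to prove the theorems and answer Q1 and Q2. Section 4 discusses the genuine measure and the conflict with [11].

## 2. Principles

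We use that $E$ is convex, continuous [14], and does not increase when a system is discarded. Let $h$ be the binary entropy and
$$\varphi(z)=z\log(ed/z).$$
This function is concave and increasing on $[0,d]$, and every state $\sigma$ of $A$ satisfies $S(\sigma)\le\varphi(1-\lambda_{\max}(\sigma))$. A pure state of Schmidt rank at most two and concurrence $\mathcal C$ has entanglement
$$\mathcal E(\mathcal C)=h\Big(\tfrac{1-\sqrt{1-\mathcal C^2}}2\Big),$$
which is convex and increasing in $\mathcal C$ [15].

For positive operators let $F(P,Q)=\|\sqrt P\sqrt Q\|_1$. It is subadditive in each argument, since $\operatorname{Tr}\sqrt{\cdot}$ is subadditive. We need two further facts.

- Some POVM satisfies $\sum_k\sqrt{\operatorname{Tr}(M_kP)\operatorname{Tr}(M_kQ)}=F(P,Q)$ [16].
- For positive operators $P_j$, some POVM satisfies $\sum_j\operatorname{Tr}P_j(I-\Pi_j)\le\sum_{i\ne j}F(P_i,P_j)$ [17].

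Write an entangled pure state of $A{:}BC$ in Schmidt form,
$$|\psi\rangle=\sum_{i=1}^d|i\rangle_A|\psi_i\rangle_{BC},\qquad \|\psi_i\|^2=\lambda_i,\qquad\lambda_1\ge\dots\ge\lambda_d ,$$
and set
$$S=S(\rho_A),\qquad \varepsilon=1-\lambda_1,\qquad L=\log(e\lambda_1/\lambda_2),\qquad \rho_i^B=\operatorname{Tr}_C|\psi_i\rangle\langle\psi_i| .$$
Rank-one POVMs on $C$ correspond to pure decompositions of $\rho_{AB}$. Hence
$$J_C:=S-E(A{:}B)$$
is the largest mutual information between $A$ and the outcome of a measurement on $C$ [7]. Define $J_B=S-E(A{:}C)$ likewise.

When proving upper bounds for pure states, we assume that $\dim B=\dim C$ and that every nonzero $\psi_i$ has full Schmidt rank. Padding and an arbitrarily small unitary on $BC$ achieve this without changing the $\lambda_i$. The inequalities between entanglement measures then extend by continuity.

### 2.1 Local distinguishability is complementary

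Let $x,y$ be vectors of $BC$, with $x$ of full Schmidt rank. For a POVM $\{M_k\}$ on $C$ put
$$a_k=\langle x|M_k|x\rangle,\qquad t_k=\langle x|M_k|y\rangle,\qquad b_k=\langle y|M_k|y\rangle ,$$
and define
$$\Phi_C(x,y)=\max_{\{M_k\}}\sum_k\frac{|t_k|^2}{a_k}\ \le\ \|y\|^2 .$$
The maximum exists by compactness and Carathéodory's theorem. Define $\Phi_B$ in the same way.

Write $x=\sum_b\sqrt{\sigma_b}\,|bb\rangle$ and $y=\sum_{b,c} y_{bc}|bc\rangle$, and put $T_{bc}=\sqrt{\sigma_b}\,y_{bc}$. Measure a Hermitian operator $O$ on $C$ with eigenvalues $o_k$. For $|\omega|=1$ we have $|t_k|^2/a_k\ge2o_k\operatorname{Re}(\omega t_k)-o_k^2a_k$, so
$$\Phi_C\ \ge\ 2\operatorname{Re}\sum_{b,c}O_{bc}\,\omega T_{bc}-\frac12\sum_{b,c}(\sigma_b+\sigma_c)|O_{bc}|^2 .$$
Choose
$$O_{bc}=\frac{\overline{\omega T_{bc}}+\omega T_{cb}}{\sigma_b+\sigma_c}.$$
This is a symmetric logarithmic derivative, the observable that attains the Bures metric [18]. The right side becomes
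$$\frac12\sum_{b,c}\frac{|\omega T_{bc}+\overline{\omega T_{cb}}|^2}{\sigma_b+\sigma_c}.$$
Averaging over $\omega=1$ and $\omega=\mathrm i$ removes the cross terms. Together with the same argument on $B$, this gives
$$\Phi_C\ge\sum_{b,c}\frac{\sigma_b}{\sigma_b+\sigma_c}|y_{bc}|^2,\qquad \Phi_B\ge\sum_{b,c}\frac{\sigma_c}{\sigma_b+\sigma_c}|y_{bc}|^2 .$$
The two weights add to one. Finally, the matrix
$$\Gamma_k=\begin{pmatrix}a_k&t_k\\ \bar t_k&b_k\end{pmatrix}$$
has $\lambda_{\min}(\Gamma_k)\le b_k-|t_k|^2/a_k$, as the test vector $(-t_k/a_k,1)$ shows. We have proved the following.

**Proposition 1.** *$\Phi_B+\Phi_C\ge\|y\|^2$, and both terms are positive if $y\neq0$. An optimal POVM on $C$ satisfies*
$$\sum_k\lambda_{\min}(\Gamma_k)\ \le\ \sum_k\Big(b_k-\frac{|t_k|^2}{a_k}\Big)=\|y\|^2-\Phi_C\ \le\ \Phi_B .$$
*The same holds with $B$ and $C$ exchanged.*

This is an infinitesimal relative of the weak decoupling duality of Hayden and Winter [19].

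### 2.2 Classical correlation controls each pair of levels

Measuring whether $A$ lies in a given set of Schmidt levels cannot increase its mutual information with a measurement outcome. By the chain rule we therefore have:

(R) *$J_C$ is at least the probability of that set of levels times the mutual information conditioned on it. The same holds for $J_B$.*

Take the set $\{i,j\}$ with $i<j$ and $\lambda_j>0$. Put $w=\lambda_i+\lambda_j$, $q=\lambda_j/w\le\frac12$ and $\Phi=\Phi_C(\psi_i,\psi_j)$. The unnormalised conditional states of $A$ have the spectra of the $\Gamma_k$. Proposition 1 and concavity of $h$ give
$$J_C\ \ge\ w\,[\,h(q)-h(q-\Phi/w)\,].\tag{2}$$
Since $h'(q)\ge0$ and $h''\le-1/q$ on $(0,q]$, this is at least $\Phi^2/(2\lambda_j)$.

For $(i,j)=(1,2)$, one of $\Phi_B,\Phi_C$ is at least $\lambda_2/2$. The derivative $h'$ is convex on $(0,\frac12]$, so
$$h(q)-h(q/2)\ \ge\ \frac q2\,h'(3q/4)\ \ge\ \frac q2\log\frac{4\lambda_1}{3\lambda_2}\ \ge\ \frac{qL}8 .$$

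Lastly, Uhlmann's theorem gives $F(\rho_i^B,\rho_j^B)=\langle\psi_i|U|\psi_j\rangle$ for a unitary $U$ on $C$. Measuring the spectral projectors of $U$ and applying Cauchy–Schwarz gives $F\le\sum_k|t_k|\le\sqrt{\lambda_i\Phi}$. We collect these three estimates.

**Proposition 2.** *For $i<j$ with $\lambda_j>0$,*
$$\Phi_C(\psi_i,\psi_j)\le\sqrt{2\lambda_jJ_C},\qquad F(\rho_i^B,\rho_j^B)\le\sqrt{\lambda_i\,\Phi_C(\psi_i,\psi_j)} .$$
*Furthermore $\max(J_B,J_C)\ge\lambda_2L/8$.*

### 2.3 Monogamy is stable at every scale

We now show that a small $J_C$ forces $E(A{:}C)$ to be small *relative to* $S$, even near a product state. To do so we build a measurement on $B$ that leaves $A$ almost pure. Let
$$\gamma=\frac1\varepsilon\max_{i<j,\ \lambda_j>0}\Phi_C(\psi_i,\psi_j)\in(0,1].$$
Proposition 2 gives $\gamma^2\le2J_C/\varepsilon$, and $F(\rho^B_i,\rho^B_j)\le\varepsilon\sqrt\gamma$ for distinct $i,j\ge2$.

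*Identifying the small levels.* By [17] there is a POVM $\{\Pi_j\}_{j=2}^d$ on $B$ whose errors $p_j=\langle\psi_j|I-\Pi_j|\psi_j\rangle$ satisfy $\sum_jp_j\le d^2\varepsilon\sqrt\gamma$. We add noise so that every outcome keeps a share of $\psi_1$. With $\theta=\gamma^{1/4}$, put
$$\tilde\Pi_j=(1-\theta)\Pi_j+\frac{\theta I}{d-1},\qquad \xi_j=\tilde\Pi_j^{1/2}\psi_1,\qquad \zeta_j=\tilde\Pi_j^{1/2}\psi_j .$$
Each $\xi_j$ has full Schmidt rank. For $M\ge0$ on $C$ we have $\langle \xi_j|M|\xi_j\rangle\ge(\theta/d)\langle\psi_1|M|\psi_1\rangle$ and
$$\langle \xi_j|M|\zeta_j\rangle=\kappa\langle\psi_1|M|\psi_j\rangle-(1-\theta)\langle\psi_1|(I-\Pi_j)\otimes M|\psi_j\rangle ,$$
where $\kappa=1-\theta+\theta/(d-1)\le1$. By Cauchy–Schwarz, the last term has squared modulus at most
$$\langle\psi_1|M|\psi_1\rangle\,\langle\psi_j|(I-\Pi_j)\otimes M|\psi_j\rangle .$$
Summing over the elements of a POVM gives
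$$\Phi_C(\xi_j,\zeta_j)\le\frac{2d}\theta(\gamma\varepsilon+p_j).$$

*Purifying each pair.* Let $\{N^{j}_k\}_k$ be the POVM on $B$ that Proposition 1 provides for $(\xi_j,\zeta_j)$. Measure $\{\tilde\Pi_j^{1/2}N_k^{j}\tilde\Pi_j^{1/2}\}_{j,k}$ on $B$, and let $G_{jk}$ be the unnormalised conditional states of $A$.

The quantity $\operatorname{Tr}G_{jk}-\lambda_{\max}(G_{jk})$ is at most the small eigenvalue of the $\{1,j\}$ block plus the diagonal entries outside that block. Summed over all outcomes, those entries contribute
$$\sum_{i\ge2}\langle\psi_i|I-\tilde\Pi_i|\psi_i\rangle\le\sum_ip_i+\theta\varepsilon .$$
Hence
$$g:=\sum_{j,k}\big[\operatorname{Tr}G_{jk}-\lambda_{\max}(G_{jk})\big]\le\frac{2d}{\theta}(d\gamma+d^2\sqrt\gamma)\,\varepsilon+d^2\varepsilon\sqrt\gamma+\theta\varepsilon\le5d^3\gamma^{1/4}\varepsilon .$$
Also $g\le\varepsilon$, because $\lambda_{\max}(G_{jk})$ is at least the first diagonal entry.

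*Passing to entropy.* Put $r=g/\varepsilon\le1$. By concavity,
$$E(A{:}C)\le\varphi(r\varepsilon)=r\varphi(\varepsilon)+\varepsilon r\log(1/r)\le2\sqrt r\,\varphi(\varepsilon).$$
Since $S\ge\varepsilon$ and $S\ge\varepsilon\log(1/\varepsilon)$, we have $\varphi(\varepsilon)\le(2+\log d)S\le2dS$. Thus
$$\big(E(A{:}C)/S\big)^{16}\le(4d)^{16}\,5^8d^{24}\gamma^2\le d^{92}J_C/\varepsilon .$$
From $S\le\varphi(\varepsilon)\le2\sqrt{d\varepsilon/e}$ we get $ed/\varepsilon\le(ed/S)^2$, and so $S/\varepsilon\le\log(ed/\varepsilon)\le2\log(ed/S)$. Therefore
$$E(A{:}C)^{16}\le d^{100}\,S^{14}\varphi(S)\,\big[S-E(A{:}B)\big].\tag{3}$$

For a mixed state, apply (3) to each member of an optimal decomposition for $A{:}BC$. Convexity of $E$, Hölder's inequality and concavity of $\varphi$ give (3) again, with $E(A{:}BC)$ in place of $S$.

Now take $B=B_1\dots B_{m-1}$ and $C=B_m$, and sum over $m=2,\dots,n$. The brackets telescope, and $z^{14}\varphi(z)$ is increasing. Using $\log(ed/s)\le e^{\ell}$, we reach the third principle.

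**Proposition 3.** *Let $E_{\rm tot}=E(A{:}B_1\dots B_n)\ge s$ and $x_i=E(A{:}B_i)/E_{\rm tot}$. For any ordering of the partners,*
$$\sum_{i\ge2}x_i^{16}\ \le\ d^{100}\log(ed/E_{\rm tot})\,(1-x_1)\ \le\ e^{101\ell}(1-x_1).$$

## 3. Understanding the exponent with geometry

### 3.1 Dimension two: proof of Theorem 2

Take a pure tripartite state and put $q=\lambda_2$. Define
$$\mu=1-\Phi_C(\psi_1,\psi_2)/q,\qquad \nu=1-\Phi_B(\psi_1,\psi_2)/q .$$
Proposition 1 says that $\mu+\nu\le1$.

Use the optimal POVM on $C$. Refining it to rank one only lowers the averages below, by concavity. Since $\det\Gamma_k=a_k(b_k-|t_k|^2/a_k)$, Cauchy–Schwarz and Jensen's inequality give
$$E_G(A{:}B)\le q\mu,\qquad \mathcal C(A{:}B)\le2\sum_k\sqrt{\det\Gamma_k}\le2\sqrt{\lambda_1q\mu},\qquad E(A{:}B)\le h(q\mu).$$
The same bounds hold for $A{:}C$ with $\nu$. As $E_G(A{:}BC)=q$ and $\mathcal C(A{:}BC)^2=4\lambda_1q$, this settles $E_G$ and $\mathcal C$.

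Convexity of $\mathcal E$ and $\mathcal E(0)=0$ make $h(z)/\sqrt{z(1-z)}$ increasing on $(0,\frac12]$. Hence
$$\frac{h(q\mu)^2}{h(q)^2}\le\frac{\mu(1-q\mu)}{1-q}\le\mu(2-\mu).$$
We may assume $\mu\le\frac12$, and we have $\nu(2-\nu)\le1-\mu^2$. It remains to check that $\mu^3(2-\mu)^3+(1-\mu^2)^3\le1$. This follows from
$$\mu(2-\mu)^3\le\tfrac{27}{16}<\tfrac94\le3-3\mu^2+\mu^4 .$$

For mixed states, take an optimal decomposition for $A{:}BC$ and use convexity of the measure and Minkowski's inequality. Induction on $n$ finishes the proof, since the partner dimensions were arbitrary. ∎

### 3.2 Q1: Which power is enough?

We prove the upper bound in Theorem 1. Put $\eta=e^{-117\ell}$. Proposition 3 and $\ell\ge\log2$ have two consequences.

- **(a)** If $x_i\le\frac12$ for all $i\ge2$ and $\alpha\ge16+101\ell/\log2$, then $\sum_{i\ge2}x_i^\alpha\le1-x_1$, so (1) holds.
- **(b)** If $x_i>\frac12$ for some $i\geq2$, then $x_1\le1-\eta$.

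**Step 1: pure tripartite states.** Let $S\ge s$ and $\alpha\ge K_0d\ell$, where $K_0=2e^{32}$. Assume $J_C\le J_B$, so that
$$x_B=1-J_C/S\ \ge\ x_C=1-J_B/S .$$
By (a) we may assume $x_C>\frac12$, and then (b) gives $J_C/S\ge\eta$. From $S\le\varphi(\varepsilon)$, $\lambda_2\le\varepsilon\le d\lambda_2$ and $\lambda_1\ge1/d$ we obtain
$$S\le d\lambda_2(L+\log d),\qquad S\le\varepsilon(L+2\log d).\tag{4}$$

*Case $L\ge\log d$.* Proposition 2 and (4) give $J_B/S\ge1/(16d)$. Hence
$$x_C^\alpha\le e^{-K_0\ell/16}\le\eta\le1-x_B\le 1-x_B^\alpha .$$

*Case $L<\log d$.* Now $S\le2d\ell\lambda_2$. With $t=J_C/\lambda_2$ we get $x_C^\alpha\le x_B^\alpha\le e^{-K_0t/2}$, which suffices if $t\ge e^{-32}$.

Otherwise put $u=\log(1/t)$. Since $t\ge J_C/S\ge\eta$, we have $32<u\le117\ell$. Moreover $x_B^\alpha\le e^{-t}\le1-t/2$. It is therefore enough to prove
$$\alpha J_B/S\ge2u,\tag{5}$$
because then $x_C^\alpha\le t^2\le t/2$.

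If $L\ge u/4$, Proposition 2 gives $\alpha J_B/S\ge K_0L/16\ge K_0u/64$, and (5) holds.

If $L<u/4$, we use more levels. Let $k=\min(d,\lfloor e^{u/16}\rfloor)$ and $\Lambda=\lambda_2+\dots+\lambda_k$. Proposition 2 gives
$$F(\rho_1^B,\rho_j^B)\le\sqrt{\lambda_1\lambda_2}\,(2t)^{1/4}\le\lambda_2e^{L/2-u/4}\le\lambda_2e^{-u/8},$$
and so
$$F\Big(\rho_1^B,\sum_{j=2}^k\rho_j^B\Big)\le k\lambda_2e^{-u/8}\le\frac{\lambda_2}4 .$$
The function $H(a,b)=a\log(1+b/a)+b\log(1+a/b)$ is increasing in both variables and is at most $2\sqrt{ab}$.

Apply (R) to the levels $1,\dots,k$, retaining from $A$ only whether the level is $1$. Measure $B$ with the POVM that attains the last fidelity. This yields
$$J_B\ge H(\lambda_1,\Lambda)-\lambda_2/2\ge\tfrac12H(\lambda_1,\Lambda),$$
where we used $H(\lambda_1,\Lambda)\ge H(\lambda_2,\lambda_2)\ge\lambda_2$.

Since $\lambda_1\ge\varepsilon/d$ and $\Lambda\ge(k-1)\varepsilon/d$, we have $H(\lambda_1,\Lambda)\ge(\varepsilon/d)\log k$. By (4), $S\le3\varepsilon\log d$. Thus
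$$\frac{\alpha J_B}S\ge\frac{K_0\,\ell\log k}{6\log d}\ge\frac{K_0}6\min\Big(\ell,\frac u{32}\Big)\ge\frac{K_0u}{702},$$
which proves (5).

**Step 2: mixed tripartite states.** Let $E(A{:}BC)\ge s$ and $\beta=9K_0d\ell$. We show that the exponent $2\beta$ works. By (a) and (b) we may assume $x_B,x_C\le1-\eta$.

Take an optimal decomposition for $A{:}BC$, with entropies $S_z$. We have
$$\ell(d,\eta s)\le\log(118\,d\,e^{\ell})\le9\ell .$$
So if $S_z\ge\eta s$, Step 1 shows that the pair $(E_z(A{:}B),E_z(A{:}C))$ has $\beta$-norm at most $S_z$. If $S_z<\eta s$, that norm is at most $2S_z\le S_z+\eta s$. Convexity and Minkowski's inequality give $x_B^\beta+x_C^\beta\le(1+\eta)^\beta$. Therefore
$$x_B^{2\beta}+x_C^{2\beta}\le(1-\eta)^\beta(1+\eta)^\beta\le1 .$$

**Step 3: many partners.** Order the partners so that $x_1$ is largest. If $x_1\le\frac12$, use (a). Otherwise $E(A{:}B_1\dots B_m)\ge s/2$ for every $m$. Apply Step 2 with threshold $s/2$ to $(B_1\dots B_{m-1},B_m)$ for $m=2,\dots,n$, and add the inequalities. Since $\ell(d,s/2)\le2\ell$, the constant $K=36K_0$ suffices. ∎

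### 3.3 Q1: Which power is needed?

Two families of pure states give the lower bound.

**Nearly product states.** Let $d\ge3$, $m=d-1$, $T\ge2$ and $s=e^{-T}$. On three systems with basis $|0\rangle,\dots,|m\rangle$, take
$$|\psi\rangle=\frac1{\sqrt Z}\Bigg[\frac1{\sqrt m}\sum_{j=1}^m|0jj\rangle+\frac1{\sqrt T}|000\rangle+\sqrt{\frac sm}\sum_{j=1}^m|j0j\rangle\Bigg],\tag{6}$$
where $Z=1+1/T+s<2$. Its entropy is $S=h(s/Z)+(s/Z)\log m$. This satisfies
$$S\ge sT/Z\ge s,\qquad ZS\le Z\varphi(s/Z)\le s\,(T+\log 6d).$$

*The pair $AB$.* Contract $C$ with a vector $(v_0,v')$, where $v'\in\mathbb C^m$, and put $r=\|v'\|/\sqrt m$. In suitable local orthonormal bases, the resulting vector has coefficient matrix
$$\frac1{\sqrt Z}\begin{pmatrix}r&v_0/\sqrt T\\0&\sqrt s\,r\end{pmatrix}.$$
The values $r^2$ sum to one over any rank-one POVM. So every decomposition of $\rho_{AB}$ consists of states of Schmidt rank at most two, with average concurrence $2\sqrt s/Z$. Convexity of $\mathcal E$ and concavity of $h$ give
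$$E(A{:}B)\ge\mathcal E(2\sqrt s/Z)\ge h(s/Z^2)\ge h(s/Z)/Z .$$
Since $h(s/Z)\ge sT/Z$, it follows that
$$x_B\ \ge\ \frac1Z\Big(1-\frac{\log m}T\Big),\qquad\text{and hence}\qquad x_B\ \ge\ 1-\frac{2+\log d}T .\tag{7}$$

*The pair $AC$.* Contracting $B$ with $(v_0,v')$ leaves $Z^{-1/2}$ times
$$|0\rangle\Big(\frac{|v'\rangle}{\sqrt m}+\frac{v_0}{\sqrt T}|0\rangle\Big)+v_0\sqrt{\frac sm}\sum_{j=1}^m|jj\rangle .$$
A rotation $\bar U\otimes U$ on the levels $1,\dots,m$ fixes the last sum and makes $v'$ parallel to $|1\rangle$. The terms $j=2,\dots,m$ are then Schmidt terms, each of weight $s|v_0|^2/m$, in a vector of squared norm at least $|v_0|^2/T$.

Their contribution to the squared norm times the entropy is at least $(1-1/m)\,s|v_0|^2(T-\log T)$. The values $|v_0|^2$ sum to one over the POVM, so
$$x_C\ \ge\ \Big(1-\frac1m\Big)\frac{T-\log T}{T+\log6d}\ \ge\ \Big(1-\frac1m\Big)\Big(1-\frac{\log 6dT}{T}\Big).\tag{8}$$

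For $d=3$ and $T\to\infty$, (7) and (8) give $x_B\to1$ and $\liminf x_C\ge\frac12$. **No power of $E$ is therefore monogamous on three qutrits.**

For a quantitative bound let $T\ge d^8$. Then $\log(6dT)\le8T^{1/4}\le T/m$, so $x_C\ge(1-1/m)^2\ge e^{-5/d}$. With $\alpha=\frac d{10}\log T$ we get $x_C^\alpha\ge T^{-1/2}$. Bernoulli's inequality and (7) give
$$1-x_B^\alpha\le\frac{2d^2\cdot4T^{1/4}}{10\,T}<T^{-1/2}.$$
Thus (1) fails. Since $\ell\le2\log T$, we conclude that $\alpha(d,s)\ge d\ell/20$ whenever $\log(1/s)\ge d^8$.

**Nearly maximally entangled states.** In the remaining range $\ell\le10\log d$, so it suffices to show $\alpha(d,1)\ge c\,d\log d$. As $\alpha\ge1$ by definition, we may assume $d\ge6400$. We use the random-subspace method of [20,21], with partners much larger than $A$.

Let $X_1,\dots,X_d$ be $N\times N$ matrices with independent standard complex Gaussian entries, and let
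$$|\psi\rangle\propto\sum_{i,b,c}(X_i)_{bc}|ibc\rangle .$$
Contracting $C$ with a unit vector $v$ leaves $A$ in a state proportional to the matrix $W(v)_{ij}=\langle X_jv,X_iv\rangle/N$.

Fix $v$ and a Hermitian matrix $a$ with $\|a\|_2\le1$. Then $\operatorname{Tr}a(W(v)-I)$ is the mean of $N$ independent copies of $Y=g^\dagger ag-\operatorname{Tr}a$, where $g$ is a standard complex Gaussian vector. In terms of the eigenvalues $a_i$,
$$\mathbb E\,e^{\pm Y/2}=\prod_i\frac{e^{\mp a_i/2}}{1\mp a_i/2}\le e^{1/4}.$$
So the mean exceeds $10$ in modulus with probability at most $2e^{-4.75N}$.

Take a $\frac14$-net of unit vectors $v$, of size at most $9^{2N}<e^{4.4N}$, and a $\frac12$-net of matrices $a$, of size independent of $N$. Passing from each net to the whole set costs a factor of two. For large $N$, some choice of the $X_i$ therefore satisfies $\|W(v)-I\|_2\le40$ for all unit $v$, together with the same bound for the transposed matrices.

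Now $\operatorname{Tr}W(v)\ge d-40\sqrt d\ge d/2$. So every conditional state $\sigma$ of $A$, after a rank-one measurement on either partner, obeys $\|\sigma-I/d\|_2\le80/d$. Hence
$$\log d-S(\sigma)\le\log(d\operatorname{Tr}\sigma^2)\le6400/d .$$
It follows that $S\ge1$ and $x_B,x_C\ge1-6400/(d\log d)$. By Bernoulli's inequality, (1) fails for $1\le\alpha<d\log d/12800$. This completes the proof of Theorem 1. ∎

### 3.4 Q2: How rare are the violations?

**Corollary 1.** *Fix $d\ge3$ and $\alpha>0$, or fix $d=2$ and $\alpha=1$. The pure states of $n+1$ systems of dimension $d$ that violate (1) for $E$ have Haar measure $\exp(-\Theta(d^n))$ as $n\to\infty$. The implied constants depend on $d$ and $\alpha$.*

*Proof.* Choose a violating tripartite state $\psi$. For $d\ge3$, use (6) with $d=3$, embedded in dimension $d$. For qubits, use the W state [5].

By continuity there is $r>0$, independent of $n$, such that every state with squared overlap above $1-r$ with $\psi\otimes|0\dots0\rangle$ also violates (1). These states have measure $r^{d^{n+1}-1}$.

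For the upper bound we use concentration as in [20]. A violation requires an entangled marginal $\rho_{AB_i}$, and then $\|\rho_{AB_i}-I/d^2\|_2\ge d^{-2}$ [22]. This distance is a $2$-Lipschitz function of the state vector, with mean at most $d^{-(n-1)/2}$. For large $n$, Lévy's lemma and a union bound give measure at most $2n\exp(-c\,d^{\,n-3})$. ∎

This confirms, for $E$, the guess in [1] that the volume decays rapidly but never vanishes.

## 4. Discussions

### 4.1 A genuine measure

For a central qubit, $E_G$ is a Bures-geometric measure that satisfies (1) with $\alpha=1$ on all states. In higher dimension Theorem 1 excludes powers of $E$, but a slightly flatter function of $E$ works.

**Corollary 2.** *For $d\ge3$ let $z=\log(ed/E)$ and $Q^*_d=(dz)^{-Kdz}$, with $Q^*_d=0$ when $E=0$. Then $Q^*_d$ vanishes exactly on separable states and does not increase under deterministic LOCC with $\dim A=d$. It satisfies (1) with $\alpha=1$ for all states and all partners.*

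*Proof.* The first two properties hold because $Q_d^*$ is a strictly increasing function of $E$.

The function $f(z)=Kdz\log(dz)$ is convex. Let $z$ be the value belonging to $E_{\rm tot}>0$, and put $s=\min(E_{\rm tot},1)$. Then $z\ge\log(e/s)$, so $f'(z)\ge Kd\ell$. By convexity,
$$\frac{Q_d^*(A{:}B_i)}{Q^*_d(A{:}B_1\dots B_n)}\le x_i^{f'(z)}\le x_i^{Kd\ell}.$$
These numbers sum to at most one by Theorem 1. ∎

### 4.2 Why compactness gives no exponent

Guo and Gour proved that $E(A{:}BC)=E(A{:}B)$ implies $E(A{:}C)=0$ [12]. This is correct, and it also follows from Proposition 3.

The passage from that property to a uniform exponent, in [11, Theorem 1], maximises a state-dependent exponent over the compact set of states. That exponent is undefined where $E(A{:}BC)=0$, and the states (6) show that it is unbounded near such points. This direction of the theorem is therefore false, as is the corresponding expectation in [1].

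The same states show that the factor $\log(ed/E_{\rm tot})$ in Proposition 3 is necessary. At fixed $d$ they have $1-x_B=O(1/\log(1/S))$ while $x_C$ stays bounded away from zero.

## 5. Conclusions

The monogamy exponent of the entanglement of formation is bounded for a central qubit. For $d\ge3$ it has order $d\log d+d\log\log(e/s)$, uniformly in the number and size of the partners. The first term is forced by nearly maximally entangled states and the second by nearly product states.

We have not optimised the constants, and we do not claim that the qubit exponent $6$ is sharp. Our proofs do not cover the entanglement cost, nor the fibre-bundle and ER=EPR proposals of [1].
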